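\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\conv}{conv}

\title{A short proof of the Dyn--Farkhi inequality in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d(A)$ be the Hausdorff distance between a set $A$ and its convex hull. Dyn and Farkhi conjectured that $d^2(A+B)\leq d^2(A)+d^2(B)$ for compact $A,B\subseteq\mathbb{R}^n$. This fails for $n\geq3$, and Meyer proved it for $n=2$ by a reduction to parallelograms. We give a self-contained proof of Meyer's theorem in under a page. We join points of $A$ by a path with short edges, and then look at the path from a point of its convex hull. The argument uses no parallelograms, no boundary structure of convex sets and no distinction by dimension, and the sets need not be compact.
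\end{abstract}

\section{Introduction}

The non-convexity of a nonempty set $A\subseteq\mathbb{R}^n$ can be measured by
\begin{equation*}
    d(A):=\sup_{p\in\conv(A)}\inf_{a\in A}|p-a|,
\end{equation*}
where $|\cdot|$ is the Euclidean norm. Dyn and Farkhi \cite{dyn} conjectured that $d^2$ is subadditive under Minkowski addition of compact sets. Cassels \cite{cassels} had proved the corresponding statement for a larger quantity, the effective standard deviation. For $n\geq3$, however, Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{fmmz} found a counterexample, and van Hintum \cite{vanhintum} has since found one with equal summands. The planar case was settled by Meyer.

\begin{theorem}[Meyer \cite{meyer}, for compact sets]\label{main}
    Any two nonempty sets $A,B\subseteq\mathbb{R}^2$ satisfy
    \begin{equation}\label{inequality}
        d^2(A+B)\leq d^2(A)+d^2(B).
    \end{equation}
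    For all $\alpha,\beta\geq0$, equality is attained by a pair of compact sets with $d(A)=\alpha$ and $d(B)=\beta$.
\end{theorem}

Meyer shows that a point of $\conv(A+B)$ which lies outside both $\conv(A)+B$ and $A+\conv(B)$ is contained in a parallelogram with vertices in $A+B$ and sides of length at most $2d(A)$ and $2d(B)$. He then estimates its distance to the vertices. He later treated the $\ell_p$ norms \cite{meyerlp} and the equality cases \cite{meyerrigid}. The simplest earlier proof of \eqref{inequality} that we know is the case $p=2$ of \cite{meyerlp}. There the final estimate is short, but the reduction to a parallelogram takes four lemmas \cite[Lemmas 2.1--2.4]{meyerlp}. It distinguishes cases by dimension, moves one summand of the point to the boundary of its convex hull, finds a chord in a supporting line, and then runs a slicing and closest-pair argument once for each set.

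We avoid this reduction. In its place we use the identity
\begin{equation}\label{identity}
    \conv(\Gamma)+\conv(B)=\bigl(\conv(\Gamma)+B\bigr)\cup\bigl(\Gamma+\conv(B)\bigr),
\end{equation}
which holds for every path $\Gamma$ and every set $B$ in the plane. The reason is that a path, seen from a point of its convex hull, fills an angle of at least $\pi$. If $\Gamma$ runs through points of $A$ in short steps, then \eqref{inequality} follows from \eqref{identity} by expanding a square.

Several ingredients have precedents. The use of chords of $A$ of length at most $2d(A)$ is Meyer's idea. The two estimates that end our proof correspond to Lemmas 3.4 and 3.5 of \cite{meyer}; we obtain the second from the two-point case of the variance identity behind Cassels' inequality, rather than by trigonometry. Viewing a connected set from a point of its convex hull is a classical way to prove Fenchel's refinement of Carath\'eodory's theorem \cite{fenchel}, and the relation \eqref{ray} below is a planar colorful Carath\'eodory statement of the kind studied by B\'ar\'any and Karasev \cite{barany}. Our contribution is the observation that this device replaces the whole reduction. No result from these papers is used in the proof.

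Section \ref{notation} fixes notation and gives the example for equality. Section \ref{proof} proves \eqref{inequality}, and Section \ref{questions} records two questions.

\section{Notation and examples}\label{notation}

We use the following conventions and elementary facts.
\begin{enumerate}
    \item \textbf{Sums.} We write $A+B=\{a+b:a\in A,\ b\in B\}$. The set $\conv(A)+\conv(B)$ is convex and contains $A+B$, so it contains $\conv(A+B)$.
    \item \textbf{Paths.} A \textit{path} with vertices $a_0,\dots,a_m$, where $m\geq1$, is the union of the segments $[a_{i-1},a_i]$, which are its \textit{edges}. Vertices may coincide and edges may cross.
    \item \textbf{Half-planes.} By a \textit{half-plane} we always mean a closed half-plane with $0$ on its boundary. If $S\subseteq\mathbb{R}^2$ and $0\in\conv(S)$, then $S$ meets every half-plane, because the complement of a half-plane is convex and omits $0$.
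\end{enumerate}

The first example, taken from \cite{meyer}, gives the equality statement of Theorem \ref{main}.

\begin{example}\label{sharp}
    Let $A=\{(\pm\alpha,0)\}$ and $B=\{(0,\pm\beta)\}$, so that $d(A)=\alpha$ and $d(B)=\beta$. Every point of $A+B$ has norm $\sqrt{\alpha^2+\beta^2}$, and $0\in\conv(A+B)$. Hence $d^2(A+B)\geq\alpha^2+\beta^2$, and \eqref{inequality} must be an equality for this pair.
\end{example}

The second, modeled on the counterexample in \cite{fmmz}, shows that \eqref{identity} fails in $\mathbb{R}^3$. This identity is the only step of our proof that depends on the dimension.

\begin{example}\label{space}
    Let $e_1,e_2,e_3$ be the standard basis of $\mathbb{R}^3$. Let $\Gamma$ be the path with vertices $e_1,e_3,-e_1$, and let $B$ be the path with vertices $e_2,e_3,-e_2$. The only solution of $p+q=0$ with $p\in\conv(\Gamma)$ and $q\in\conv(B)$ is $p=q=0$, and neither path contains $0$. Thus $0$ belongs to the left side of \eqref{identity} but not to the right side.
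\end{example}

\section{Proof of Theorem \ref{main}}\label{proof}

There are three steps.
\begin{enumerate}
    \item We replace $A$ by a path with short edges (Lemma \ref{path_lemma}).
    \item We prove \eqref{identity} (Lemma \ref{ray_lemma}).
    \item We bound the distance to $A+B$ on each of the two sets on the right of \eqref{identity}.
\end{enumerate}

\begin{lemma}\label{path_lemma}
    Let $A\subseteq\mathbb{R}^2$, $p\in\conv(A)$ and $r>d(A)$. Then $p\in\conv(\Gamma)$ for some path $\Gamma$ with vertices in $A$ and edges shorter than $2r$.
\end{lemma}

\begin{proof}
    Fix a point of $A$, and let $A'$ be the set of points of $A$ that can be reached from it by finitely many steps within $A$, each shorter than $2r$. The open discs of radius $r$ centered in $A'$ are disjoint from those centered in $A\setminus A'$, and together they cover the connected set $\conv(A)$. Hence $A'=A$. Now write $p$ as a convex combination of finitely many points of $A$, and visit them all by such steps.
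\end{proof}

\begin{lemma}\label{ray_lemma}
    The identity \eqref{identity} holds for every path $\Gamma\subseteq\mathbb{R}^2$ and every set $B\subseteq\mathbb{R}^2$.
\end{lemma}

\begin{proof}
    The inclusion $\supseteq$ is clear. Let $x=p+q$ with $p\in\conv(\Gamma)$ and $q\in\conv(B)$. After translating $\Gamma$ and $B$ we may assume that $p=q=x=0$. If $0\in\Gamma$, then $0\in\Gamma+\conv(B)$ and we are done.

    Otherwise, by continuity, the directions $g/|g|$ with $g\in\Gamma$ form a closed arc of the unit circle, possibly the whole circle. Since $\Gamma$ meets every half-plane, this arc has length at least $\pi$. The rays from $0$ through the points of $\Gamma$ therefore cover a half-plane. That half-plane meets $-B$, because $0\in\conv(-B)$. Thus
    \begin{equation}\label{ray}
        tg+b=0\qquad\text{for some } g\in\Gamma,\ b\in B,\ t\geq0.
    \end{equation}
    Both convex hulls contain $0$. So if $t\leq1$, then $0=tg+b\in\conv(\Gamma)+B$, and if $t>1$, then $0=g+b/t\in\Gamma+\conv(B)$.
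\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
    In view of Example \ref{sharp}, only \eqref{inequality} remains, and we may assume that $d(A)$ and $d(B)$ are finite. Let $r>d(A)$, $s>d(B)$ and $x\in\conv(A+B)$. It suffices to find a point of $A+B$ within distance $\sqrt{r^2+s^2}$ of $x$. By Lemma \ref{path_lemma} we have $x\in\conv(\Gamma)+\conv(B)$ for a path $\Gamma$ with vertices in $A$ and edges shorter than $2r$. Lemma \ref{ray_lemma} leaves two possibilities.

    If $x\in\conv(\Gamma)+B$, then $x-b\in\conv(A)$ for some $b\in B$, so $|x-a-b|<r$ for some $a\in A$.

    If $x\in\Gamma+\conv(B)$, then $x-g\in\conv(B)$ for a point $g=\lambda a+(1-\lambda)a'$ of some edge $[a,a']$ of $\Gamma$, where $0\leq\lambda\leq1$. Choose $b\in B$ with $|x-g-b|<s$. Expanding the squares and using $\lambda(1-\lambda)\leq\frac14$, we get
    \begin{equation*}
        \lambda|x-a-b|^2+(1-\lambda)|x-a'-b|^2=|x-g-b|^2+\lambda(1-\lambda)|a-a'|^2<s^2+r^2.
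    \end{equation*}
    Hence one of $a+b$ and $a'+b$ is the required point.
\end{proof}

\begin{remark}
    Although we did not need it, Meyer's parallelogram representation \cite[Lemma 3.6]{meyer} also follows from the two lemmas. Let $A$ and $B$ be compact, and let $x\in\conv(A+B)$ lie outside $\conv(A)+B$ and $A+\conv(B)$. The proof above gives $a,a'\in A$ with $|a-a'|<2r$ and $x\in[a,a']+\conv(B)$. The same argument, with the pair $(B,\{a,a'\})$ in place of $(A,B)$, gives $b,b'\in B$ with $|b-b'|<2s$ and $x\in[a,a']+[b,b']$. Letting $r\downarrow d(A)$ and $s\downarrow d(B)$ and passing to a convergent subsequence, we can arrange that $|a-a'|\leq2d(A)$ and $|b-b'|\leq2d(B)$. This works for any norm, as does the version in \cite{meyerlp}: the proof of Lemma \ref{path_lemma} is unchanged, and the statement of Lemma \ref{ray_lemma} involves no norm.
\end{remark}

\section{Open questions}\label{questions}

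Example \ref{space} shows that connectedness of $\Gamma$ does not imply \eqref{identity} in higher dimensions. The proof of Lemma \ref{ray_lemma} does apply in $\mathbb{R}^n$ if, for every $p\in\conv(\Gamma)\setminus\Gamma$, the rays from $p$ through $\Gamma$ cover a closed half-space with $p$ on its boundary.

\begin{question}
    For $n\geq3$, is there a simple description of the compact sets $\Gamma\subseteq\mathbb{R}^n$ that satisfy \eqref{identity} for every $B$?
\end{question}

For equal summands, Theorem \ref{main} gives $d(A+A)\leq\sqrt2\,d(A)$. Meyer \cite[Conjecture 1.1]{meyerrigid} conjectures that the factor $\sqrt2$ can be removed. Our argument makes no use of a relation between the summands and does not decide this.

\begin{question}[Meyer]
    Does $d(A+A)\leq d(A)$ hold for every nonempty compact $A\subseteq\mathbb{R}^2$?
\end{question}

\end{document}
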